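\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[On the Freeness Defect of Hypersurfaces]{On the Freeness Defect of Projective Hypersurfaces with Arbitrary Singularities}
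\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\PP^n$ be a reduced complex hypersurface with complement $U$. By restricting the Jacobian ideal to a general plane $\Pi$ we define a freeness defect $\nu(D)$. It vanishes exactly when $D$ is free, and for $n=2$ it is the usual defect. We bound $\nu(D)$ by topological data, with no assumption on the singularities. In particular $\nu(D)\le\chi(U\cap\Pi)$ whenever $D$ is not singular along a linear space of codimension two.

A similar bound holds for general linear sections of every dimension up to the codimension of the singular locus. Beyond that range it fails: there are surfaces in $\PP^3$ whose Milnor fiber is homotopy equivalent to a $3$-sphere and whose Jacobian module has arbitrarily large graded pieces.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\CC[x_0,\dots,x_n]$ with $n\ge2$, and let $f\in S$ be a reduced form of degree $d\ge2$ with Jacobian ideal $J_f$. We write $D=V(f)\subset\PP^n$, we denote its singular locus by $\Sigma$, and we put $U=\PP^n\setminus D$. The hypersurface $D$ is \emph{free} if the syzygies of the partial derivatives of $f$ form a free $S$-module. We study how far the topology of $D$ limits the failure of freeness.

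For a plane curve this failure is measured by the Jacobian module $N(f)=H^0_\fm(S/J_f)$. The largest dimension of a graded piece of $N(f)$ is the freeness defect $\nu$ of \cite{Dim24}. Dimca and Sticlaru \cite{DS18} conjectured that $\nu\le1$ for rational curves with unibranched singularities. Zhang \cite{Zha26} proved this by showing that
\begin{equation}\label{eq:zhang}
\nu(D)\le\chi(U)\qquad\text{for every irreducible curve }D\subset\PP^2 .
\end{equation}
One cannot hope for a topological formula in place of an inequality, since $\nu$ varies in topologically trivial families of line arrangements \cite{AAS26}.

\begin{ques}\label{ques}
What is the analogue of \eqref{eq:zhang} for hypersurfaces in $\PP^n$?
\end{ques}

For isolated singularities, Walther \cite[Theorem~4.3]{Wal17} bounded certain graded pieces of $N(f)$ by Hodge numbers of the Milnor fiber, and Dimca and Saito \cite{DSa} related $N(f)$ to the pole order spectrum. However, a free hypersurface is singular in codimension two in $\PP^n$, so for $n\ge3$ these results do not reach the hypersurfaces for which freeness is in question. Free and nearly free surfaces were studied algebraically in \cite{DS15}. We know of no earlier topological bound of the type \eqref{eq:zhang} in this setting.

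In higher dimension the vanishing of $N(f)$ no longer characterizes freeness, and we replace $N(f)$ by the following modules.

\begin{defi}
Let $2\le c\le n$, and let $\Lambda\subset\PP^n$ be a general linear subspace of dimension $c$, with homogeneous coordinate ring $R$. We set
\[
N^c(f):=H^0_\fm(R/J_fR),\qquad \nu_c(D):=\max_k\dim_\CC N^c(f)_k .
\]
We call $\nu(D):=\nu_2(D)$ the \emph{freeness defect} of $D$.
\end{defi}

We have $\nu_c(D)=0$ if and only if $S/J_f$ has projective dimension at most $c$. Thus $\nu(D)=0$ if and only if $D$ is free (Lemma~\ref{lem:depth}). Note that $J_fR$ is generated by all $n+1$ partial derivatives. When the analytic type of the singularities varies along $\Sigma$, its saturation is in general larger than that of the Jacobian ideal of $f|_\Lambda$. For this reason a bound for $D$ does not follow formally from a bound for $D\cap\Lambda$.

Let $Z$ be an irreducible component of $\Sigma$ of codimension $c$ in $\PP^n$. A transversal slice at a general point of $Z$ is an isolated hypersurface singularity in $\CC^c$. We write $\ell_\lambda(Z)$ for the dimension of the $\lambda$-eigenspace of the monodromy on the middle cohomology of its Milnor fiber. Our main result is the following.

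\begin{theo}\label{thm:main}
Let $D\subset\PP^n$ be a reduced hypersurface of degree $d\ge2$, and let $2\le c\le n$ satisfy $c\le\codim_{\PP^n}\Sigma$. Then
\[
\nu_c(D)\le(-1)^c\chi(U\cap\Lambda)+\varepsilon_c+\max_\lambda\sum_Z(2-\deg Z)\,\ell_\lambda(Z).
\]
Here $\varepsilon_c$ is $0$ for even $c$ and $1$ for odd $c$, and $Z$ runs over the components of $\Sigma$ of codimension $c$. The maximum is taken over the $d$-th roots of unity, with $\lambda=1$ omitted when $c=2$.
\end{theo}

Equality holds for smooth quadrics, for all $n$ and $c$. The case $c=2$ applies to every reduced hypersurface, and only linear components $Z$ contribute positively to the last term. This gives the following answer to Question~\ref{ques}.

\begin{coro}\label{cor:main}
Let $\Pi\subset\PP^n$ be a general plane. The inequality
\[
\nu(D)\le\chi(U\cap\Pi)
\]
holds in each of the following cases.
\begin{enumerate}
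\item $\Sigma$ contains no linear subspace of codimension two.
\item $D$ is irreducible and $d$ is a prime power.
\item $D$ is irreducible, and near a general point of each component of $\Sigma$ of codimension two the pair $(\PP^n,D)$ is analytically the product of a plane curve germ with a smooth germ.
\end{enumerate}
\end{coro}

For irreducible $D$ we have $\chi(U\cap\Pi)=1+2g+\sum_Z(b_Z-1)\deg Z$. Here $g$ is the geometric genus of $D\cap\Pi$, and $b_Z$ is the number of branches of $D$ at a general point of $Z$.

The condition $c\le\codim\Sigma$ cannot be dropped. In particular neither \eqref{eq:zhang} nor Walther's inequality extends literally to non-isolated singularities.

\begin{prop}\label{prop:example}
For every $d\ge9$ there is an irreducible surface $V(f)\subset\PP^3$ of degree $d$ whose Milnor fiber $\{f=1\}$ is homotopy equivalent to $S^3$, so that $\chi(U)=0$, and such that $\dim N(f)_k\ge\lfloor d/3\rfloor$ for some $k$.
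\end{prop}

These results fall short of a complete answer. We have not been able to remove the contribution of the linear components in general. For $n=2$ all components are linear, so Theorem~\ref{thm:main} does not reprove \eqref{eq:zhang}. Part (3) of the corollary is deduced from \eqref{eq:zhang}, and nothing else in the paper uses it. Our results are also only upper bounds, and they do not decide Terao's conjecture.

The proof goes as follows. In \S\ref{sec:syz} we locate the degrees where $\dim N^c(f)_k$ is largest, and we embed these graded pieces into the cohomology of logarithmic polyvector fields on $\Lambda\setminus\Sigma$. In \S\ref{sec:mon} we count the twisted cohomology classes of $U\cap\Lambda$ that vanish near the singular points. The count is an Euler characteristic, plus twice a global Betti number, minus a sum of local ones. A component $Z$ enters the local sum $\deg Z$ times, but it is needed only once to bound the global number. In \S\ref{sec:key} we compare the two spaces by Hodge theory, after removing the directions normal to $\Lambda$ by a vanishing theorem. The proofs are completed in \S\ref{sec:proof}.

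The idea of comparing the Jacobian module with a Hodge piece on a log resolution is Walther's \cite{Wal17}. The local-to-global bounds of \S\ref{sec:mon} are variants of the divisibility theorems for Alexander polynomials of Libgober \cite{Lib94} and Maxim \cite{Max06}; see also \cite[Chapter~6]{Dim92}.

\section{Jacobian Syzygies and the First Reduction}\label{sec:syz}

We first explain what $N^c(f)$ measures. For $c=2$ the lemma is close to the splitting criterion of \cite{AY08}.

\begin{lemm}\label{lem:depth}
We have $N^c(f)=0$ if and only if $S/J_f$ has projective dimension at most $c$. In particular $D$ is free if and only if $\nu(D)=0$.
\end{lemm}

\begin{proof}
By the Auslander--Buchsbaum formula, the second condition says that $S/J_f$ has depth at least $n-c+1$. If it holds, the $n-c$ equations of $\Lambda$ form a regular sequence on $S/J_f$ and the quotient has positive depth. So $N^c(f)=0$.

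Conversely, let $M$ be a finitely generated graded module and let $l$ be a general linear form, so that $l$ is a nonzerodivisor on $M/H^0_\fm(M)$. Suppose that $H^0_\fm(M/lM)=0$. Then $H^0_\fm(M)\subset lM$, hence $H^0_\fm(M)=lH^0_\fm(M)$, and this module vanishes by Nakayama's lemma. Thus $l$ is a nonzerodivisor on $M$. Applying this $n-c$ times gives the required depth.
\end{proof}

From now on we assume that $c\le\codim\Sigma$. Then $\Sigma':=\Sigma\cap\Lambda$ is a finite set, possibly empty, and it is the singular locus of $D':=D\cap\Lambda$. We put
\[
U':=U\cap\Lambda,\qquad V:=\Lambda\setminus\Sigma',\qquad I:=J_fR,\qquad N:=N^c(f)=I^{\mathrm{sat}}/I .
\]

\begin{lemm}\label{lem:window}
The maximum of $\dim N_k$ is attained for some $k$ with $d-2\le k\le c(d-2)$.
\end{lemm}

\begin{proof}
For $k\le d-2$ we have $I_k=0$, so $\dim N_k=\dim I_k^{\mathrm{sat}}$ is nondecreasing in this range.

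Let $l\in R_1$ be general. It is a nonzerodivisor on $R/I^{\mathrm{sat}}$, so $N/lN$ embeds into $R/(I,l)$. The restriction of $f$ to $\Lambda\cap V(l)$ is a form in $c$ variables defining a smooth hypersurface, and $R/(I,l)$ is a quotient of its Jacobian algebra. That algebra vanishes in degrees above $c(d-2)$. Hence $N_k=lN_{k-1}$ for $k>c(d-2)$.
\end{proof}

Let $T$ be the restriction to $V$ of the sheaf $T_{\PP^n}(-\log D)$ of vector fields tangent to $D$. It is locally free of rank $n$.

Let $\cG$ be a vector bundle on $V$ and let $q\ge1$. For a coherent torsion-free extension $\overline\cG$ of $\cG$ to $\Lambda$ we set
\[
H^q_!(V,\cG):=\operatorname{Im}\bigl[H^q(\Lambda,\overline\cG)\to H^q(V,\cG)\bigr].
\]
This space does not depend on $\overline\cG$. Indeed, every such extension has finite colength in the unique reflexive extension, so its $H^q$ surjects onto that of the reflexive extension.

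\begin{prop}\label{prop:koszul}
For every $k$ and every $1\le q\le c-1$ there is an injection
\[
N_k\hookrightarrow H^q_!\bigl(V,(\textstyle\bigwedge^qT)(k-qd)\bigr).
\]
\end{prop}

\begin{proof}
Let $\cK_q=\bigwedge^q\CC^{n+1}\otimes\cO_\Lambda(-q(d-1))$ be the terms of the Koszul complex of the $n+1$ partial derivatives on $\Lambda$. Write $\cB_q\subset\cZ_q\subset\cK_q$ for its boundaries and cycles. The complex is exact on $V$, and there $\cB_q=\cZ_q=\bigwedge^q\cZ_1$. The Euler sequence identifies $T_{\PP^n}(-\log D)$ with the kernel of the map $\cO(1)^{n+1}\to\cO(d)$ given by the partials. This map is surjective outside $\Sigma$, so $\cZ_1(d)|_V\cong T$. Consequently
\[
\cZ_q(k)|_V\cong(\textstyle\bigwedge^qT)(k-qd).
\]

The sequence $0\to\cZ_1\to\cK_1\to\widetilde I\to0$ gives $N_k=H^1(\Lambda,\cZ_1(k))$. The sheaf $\cZ_1$ is reflexive, so it has depth at least two along $\Sigma'$. Hence $N_k$ restricts injectively to $V$, which is the case $q=1$.

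Now let $1\le q\le c-2$ and consider the sequence $0\to\cZ_{q+1}\to\cK_{q+1}\to\cB_q\to0$. We have $H^q(V,\cK_{q+1}(k))=0$, because a line bundle on $\Lambda$ has no cohomology in degree $q$ and no local cohomology along $\Sigma'$ in degrees below $c$. So the connecting map
\[
H^q(V,\cZ_q(k))\longrightarrow H^{q+1}(V,\cZ_{q+1}(k))
\]
is injective. It sends $H^q_!$ into $H^{q+1}_!$, since $H^q_!$ can be computed with the extension $\cB_q(k)$. The proposition follows by induction on $q$.
\end{proof}

\section{Monodromy and the Topological Estimate}\label{sec:mon}

Fix $1\le j\le d$, and assume that $j<d$ if $c=2$. Put $\lambda=\exp(2\pi ij/d)$. Let $L$ be the rank one local system on $U$ with monodromy $\lambda$ around every component of $D$.

For $p\in\Sigma'$ let $U_p$ be the complement of $D'$ in a small ball of $\Lambda$ centered at $p$. We study the restriction maps
\[
\rho^i\colon H^i(U',L)\longrightarrow\bigoplus_{p\in\Sigma'}H^i(U_p,L).
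\]
The Milnor fiber of $D'$ at $p$ is a bouquet of $(c-1)$-spheres. If $p$ lies on the component $Z$, the Wang sequence therefore gives
\begin{equation}\label{eq:wang}
\dim H^{c-1}(U_p,L)=\dim H^c(U_p,L)=\ell_\lambda(Z).
\end{equation}
The sign convention for the monodromy does not matter here, since $\ell_\lambda=\ell_{\bar\lambda}$. All other groups $H^i(U_p,L)$ vanish, except for $i=0,1$ when $j=d$. We set
\[
h:=\dim H^{c-1}(U',L),\qquad \ell:=\sum_Z\deg Z\cdot\ell_\lambda(Z).
\]
We also put $\chi_j:=(-1)^c\chi(U')$ for $j<d$, and $\chi_d:=(-1)^c(\chi(U')-1)$.

\begin{prop}\label{prop:kernel}
The map $\rho^{c-1}$ is injective, and $\dim\ker\rho^c=\chi_j+2h-\ell$.
\end{prop}

\begin{proof}
Since $U'$ is smooth and affine, $H^i(U',L)=0$ for $i>c$. Dually, the compactly supported cohomology $H^i_{\mathrm{cpt}}(U',L)$ vanishes for $i<c$.

Suppose first that $j<d$, and let $\iota\colon U'\to\Lambda$ be the inclusion. As $\lambda\ne1$, the map $\iota_!L\to R\iota_*L$ is an isomorphism outside $\Sigma'$. This gives an exact sequence
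\[
\cdots\to H^i_{\mathrm{cpt}}(U',L)\to H^i(U',L)\xrightarrow{\rho^i}\bigoplus_pH^i(U_p,L)\to H^{i+1}_{\mathrm{cpt}}(U',L)\to\cdots
\]
So $\rho^i$ is injective for $i<c$, and $H^i(U',L)=0$ for $i<c-1$. Hence $\dim H^c(U',L)=\chi_j+h$. The cokernel of $\rho^c$ is $H^{c+1}_{\mathrm{cpt}}(U',L)$. By Poincar\'e duality and complex conjugation it has dimension $h$. Thus $\rk\rho^c=\ell-h$, and the formula follows.

Suppose now that $j=d$, so that $L$ is trivial and $m:=\dim D'=c-1\ge2$. Then $D'$ is irreducible, as its singularities are isolated. Put $D^\circ=D'\setminus\Sigma'$ and $P_r=\ker[H_r(D')\to H_r(\Lambda)]$, with complex coefficients. For $i>0$ the restriction $H^i(\Lambda)\to H^i(U')$ is zero. With $r=2c-1-i$, Alexander duality therefore gives
\[
H^i(U')\cong P_r,\qquad\bigoplus_pH^i(U_p)\cong H_r(D',D^\circ).
\]
Under these isomorphisms $\rho^i$ is the restriction to $P_r$ of the natural map $\beta_r\colon H_r(D')\to H_r(D',D^\circ)$.

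The kernel of $\beta_r$ is the image of $H_r(D^\circ)\cong H^{2m-r}(D',\Sigma')$. It is therefore contained in the image of $H^{2m-r}(D')$ under cap product with $[D']$. For $r>m$, the Lefschetz hyperplane theorem shows that this image is zero or is spanned by the class of a linear section of $D'$. Such a class is not in $P_r$. Hence $\rho^i$ is injective for $0<i<c$. Together with $H^1(U')=P_{2m}=0$, this gives $H^i(U')=0$ for $0<i<c-1$. So $\dim P_m=\dim H^c(U')=\chi_d+h$.

For odd $r$ we have $H_r(D')=P_r$. For even $r<2m$, the space $H_r(D')$ is the direct sum of $P_r$ and the line spanned by a general linear section. That section lies in $D^\circ$, so it is killed by $\beta_r$. In particular $\rk\beta_{m+1}=h$. By \eqref{eq:wang} and the exact sequence of the pair $(D',D^\circ)$,
\[
\dim\ker\beta_m=\dim H_m(D^\circ)-(\ell-h)=\dim H_m(D')-(\ell-h).
\]
The second equality holds because $H^m(D',\Sigma')=H^m(D')$ for $m\ge2$. Removing the linear section from both sides when $m$ is even, we obtain $\dim\ker\rho^c=\dim P_m-\ell+h$, as required.
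\end{proof}

So far we have used only the section $D'$. The next lemma uses the fact that it extends to $D$.

\begin{lemm}\label{lem:once}
We have $h\le\sum_Z\ell_\lambda(Z)$. Consequently
\[
\dim\ker\rho^c\le\chi_j+\sum_Z(2-\deg Z)\,\ell_\lambda(Z).
\]
\end{lemm}

\begin{proof}
Choose an algebraic Whitney stratification of $(\PP^n,D)$, and let $Z^\circ$ be the dense stratum of $Z$. It is connected, because $Z$ is irreducible. The general subspace $\Lambda$ meets $Z$ transversally in $\deg Z$ points of $Z^\circ$. Let $\iota\colon U\to\PP^n$ be the inclusion. By local triviality along strata, $R^{c-1}\iota_*L$ is a local system on $Z^\circ$, and its stalk at $p\in Z\cap\Lambda$ is $H^{c-1}(U_p,L)$.

By the Zariski--Lefschetz theorem \cite{HL73}, the pair $(U,U')$ is $c$-connected. So every class in $H^{c-1}(U',L)$ extends to $U$, and it defines a section of this local system on each $Z^\circ$. If the class restricts to zero on $U_p$ for one point $p\in Z\cap\Lambda$, then it does so for all of them.

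Choose one point $p_Z\in Z\cap\Lambda$ for each $Z$. Since $\rho^{c-1}$ is injective, so is the map $H^{c-1}(U',L)\to\bigoplus_ZH^{c-1}(U_{p_Z},L)$. This proves the first inequality. The second follows from Proposition~\ref{prop:kernel}.
\end{proof}

\section{Key Comparison: Syzygies and Twisted Cohomology}\label{sec:key}

We keep $j$ and $L$ as in \S\ref{sec:mon}. This section is devoted to the following inequality.

\begin{prop}\label{prop:key}
We have $\displaystyle\sum_{q=1}^{c-1}\dim N_{qd+j-c-1}\le\dim\ker\rho^c$.
\end{prop}

We use the logarithmic Akizuki--Nakano theorem with fractional coefficients, in the following form \cite{AMPW23}.

\begin{theo}\label{thm:AN}
Let $B=\sum B_a$ be a simple normal crossing divisor on a smooth complex projective variety $X$, and let $\cM$ be a line bundle. Suppose that $\cM+\sum t_aB_a$ is ample for some rational numbers $0\le t_a\le1$. Then $H^q(X,\Omega^p_X(\log B)\otimes\cM)=0$ for $p+q>\dim X$.
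\end{theo}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: the resolution.} Choose a projective log resolution $\sigma\colon Y\to\PP^n$ of $D$ whose exceptional locus is $\sigma^{-1}(\Sigma)$. Let $B_Y$ be the reduced preimage of $D$. By Bertini's theorem, $X=\sigma^{-1}(\Lambda)$ is smooth and transversal to all strata of $B_Y$. Thus $\pi\colon X\to\Lambda$ is a log resolution of $D'$ with boundary $B=B_Y\cap X$, and it is an isomorphism over $V$.

Let $E=\pi^{-1}(\Sigma')$ be the exceptional divisor and let $H$ be the pull-back of the hyperplane class. Fix an effective divisor $E'$ supported on $E$ such that $H-\epsilon E'$ is ample for all small $\epsilon>0$. Put $\cT_X=T_X(-\log B)$ and $\cT=T_Y(-\log B_Y)|_X$. Then $\cT|_V=T$, and transversality gives an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow\cT_X\longrightarrow\cT\longrightarrow\cO_X(H)^{\oplus(n-c)}\longrightarrow0 .
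\end{equation}

\emph{Step 2: two extensions of $L$.} Write $\pi^*D'=\sum m_aB_a$ and $\alpha=j/d$, and set
\[
\cL=\cO_X\Bigl(jH-\sum_a\lceil\alpha m_a\rceil B_a\Bigr).
\]
We regard a local section $g$ of $\cL$ as the multivalued function $g/f^\alpha$. Differentiation is then a logarithmic connection on $\cL$, with residues $r_a=\lceil\alpha m_a\rceil-\alpha m_a\in[0,1)$. This is Deligne's canonical extension of $L$.

Let $E_0$ be the sum of the components of $E$ with $r_a=0$, and put $\cL'=\cL(-E_0)$. The residues $r'_a$ of $\cL'$ lie in $(0,1]$ along the components of $E$, and in $[0,1)$ along the other components of $B$. We have
\[
\cL'\sim_\QQ-\sum_ar'_aB_a,\qquad\cL'|_V=\cL|_V\cong\cO_V(j-d).
\]

Consider the inclusion of logarithmic de Rham complexes
\[
\Omega_X^\bullet(\log B)\otimes\cL'\subset\Omega_X^\bullet(\log B)\otimes\cL,
\]
and let $\theta$ be the induced map on $\HH^c$. In the analytic topology, the second complex is quasi-isomorphic to the derived direct image of $L$ from $U'$. So the target of $\theta$ is $H^c(U',L)$, and $\rho^c$ is the restriction of hypercohomology to the closed set $E$.

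The first complex is exact at every point of $E$. Indeed, let $x$ be a local coordinate defining a component $B_a$ of $E$. By Cartan's formula, the Lie derivative along $x\partial_x$ is homotopic to zero. It multiplies the coefficient of $x^s$ by $s+r'_a$, which is positive for all $s\ge0$. So it is also invertible. It follows that $\rho^c\circ\theta=0$.

The Hodge spectral sequences of both complexes degenerate at the first page, by \cite[Theorem~3.2]{EV92}. In the notation used there, $\cL$ is the inverse of $\cO_X(H)^{(d-j)}$, formed with respect to the divisor $\pi^*D'\in|dH|$. Hence the graded pieces of $\theta$ for the Hodge filtration are the natural maps
\[
\theta_q\colon H^q\bigl(X,\Omega_X^{c-q}(\log B)\otimes\cL'\bigr)\longrightarrow H^q\bigl(X,\Omega_X^{c-q}(\log B)\otimes\cL\bigr).
\]
Passing to the associated graded map does not increase the rank. Therefore
\begin{equation}\label{eq:rank}
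\sum_q\rk\theta_q\le\rk\theta\le\dim\ker\rho^c .
\end{equation}

\emph{Step 3: the normal directions.} Fix $1\le q\le c-1$ and set
\[
\cF=\textstyle\bigwedge^q\cT\otimes\cO_X(K_X+B)\otimes\cL' .
\]
Recall that $\bigwedge^s\cT_X\otimes\cO_X(K_X+B)\cong\Omega_X^{c-s}(\log B)$. By \eqref{eq:normal}, the bundle $\cF$ contains $\Omega_X^{c-q}(\log B)\otimes\cL'$ as a subbundle. The quotient has a filtration whose graded pieces are direct sums of the bundles
\[
\Omega_X^{c-q+i}(\log B)\otimes\cL'(iH),\qquad1\le i\le q .
\]
For small rational $\epsilon>0$, the divisor $\Delta=\sum r'_aB_a-\epsilon E'$ has coefficients in $[0,1]$, because $r'_a>0$ along $E$. Moreover $\cL'(iH)+\Delta\sim_\QQ iH-\epsilon E'$ is ample. Since $(c-q+i)+q>c$, Theorem~\ref{thm:AN} shows that each of these bundles has vanishing $H^q$. Hence the map
\begin{equation}\label{eq:surj}
H^q\bigl(X,\Omega_X^{c-q}(\log B)\otimes\cL'\bigr)\longrightarrow H^q(X,\cF)
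\end{equation}
is surjective.

\emph{Step 4: restriction to $V$.} Put $k=qd+j-c-1$. We have
\[
\cF|_V\cong(\textstyle\bigwedge^qT)(j-c-1)=(\bigwedge^qT)(k-qd).
\]
The sheaf $\pi_*\cF$ is a torsion-free extension of this bundle to $\Lambda$, and the restriction of $H^q(\Lambda,\pi_*\cF)$ to $V$ factors through $H^q(X,\cF)$. So the image of $H^q(X,\cF)$ in $H^q(V,\cF)$ contains $H^q_!(V,\cF)$. By \eqref{eq:surj} and Proposition~\ref{prop:koszul}, the composite map
\[
H^q\bigl(X,\Omega_X^{c-q}(\log B)\otimes\cL'\bigr)\longrightarrow H^q(V,\cF)
\]
has rank at least $\dim N_k$. This map factors through $\theta_q$, because $\cL'$ and $\cL$ agree on $V$. Thus $\dim N_k\le\rk\theta_q$. Summing over $q$ and using \eqref{eq:rank} gives the proposition.
\end{proof}

\section{The Proofs of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:window} we have $\nu_c(D)=\dim N_k$ for some $k$ with $d-2\le k\le c(d-2)$. Then $d<k+c+1<cd$. So we can write $k+c+1=qd+j$ with $1\le q\le c-1$ and $1\le j\le d$, and we have $j<d$ if $c=2$. Proposition~\ref{prop:key} and Lemma~\ref{lem:once} give
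\begin{equation}\label{eq:final}
\nu_c(D)\le\dim\ker\rho^c=\chi_j+2h-\ell\le\chi_j+\sum_Z(2-\deg Z)\,\ell_\lambda(Z).
\end{equation}
Since $\chi_j\le(-1)^c\chi(U')+\varepsilon_c$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We take $c=2$ and $\Lambda=\Pi$. In case (1), every component $Z$ has degree at least two, so the last term in Theorem~\ref{thm:main} is at most zero.

In the other two cases the curve $D'$ is irreducible, by Bertini's theorem. In case (2), the root of unity $\lambda\ne1$ has prime power order. The space $H^1(U',L)$ is the corresponding monodromy eigenspace in the first cohomology of the Milnor fiber of $f|_\Pi$. For an irreducible curve, such an eigenspace vanishes by Zariski's theorem; see \cite[Proposition~2.1]{AD15}. So $h=0$ in \eqref{eq:final}.

In case (3), let $p\in Z\cap\Pi$ and let $g$ be a local equation of $D$ at $p$. The product structure gives $n-2$ vector fields tangent to $D$ whose values at $p$ span $T_pZ$. This space is a complement of $T_p\Pi$. Hence every partial derivative of $g$, restricted to $\Pi$, lies in the ideal generated by $g|_\Pi$ and its two partial derivatives. So $I$ has the same saturation as the Jacobian ideal of $f|_\Pi$, which it contains. Thus $N^2(f)$ is a quotient of $N(f|_\Pi)$, and Zhang's inequality \eqref{eq:zhang} applies.
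\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Put $e=d-1$ and $s=\lfloor d/3\rfloor-3\ge0$, so that $e\ge3s+8$. Let $P,Q\in\CC[x,y]$ be general forms of degree $e$, and set
\[
f=zP(x,y)+wQ(x,y).
\]
Since $P$ and $Q$ are coprime, $f$ is irreducible. Moreover $\{f=1\}$ is a bundle of affine lines over $\CC^2\setminus\{0\}$, so it is homotopy equivalent to $S^3$.

We claim that for every basis $p,q$ of the pencil $\langle P,Q\rangle$, the forms $p_x,p_y,q$ have no nonzero relation
\[
aq=bp_x+b'p_y,\qquad\deg a=s,\quad\deg b=\deg b'=s+1 .
\]
Every member of a general pencil has at least $e-1$ distinct roots, so $\gcd(p_x,p_y)$ has degree at most one. A nonzero relation with $a=0$ would then force $s+1\ge e-2$, which is false. For fixed $p$, the forms $q$ admitting a relation with $a\ne0$ depend on at most $s+2(s+2)$ parameters. Allowing for the choice of $p$ and for a change of basis, the pairs $(P,Q)$ for which such a relation occurs depend on at most
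\[
(e+1)+(3s+4)+4<2e+2
\]
parameters. This proves the claim.

The ideal $(p_x,p_y,q)$ contains $P$ and $Q$, so it has finite colength in $\CC[x,y]$. The syzygies of its three generators form a free module, with generators of total degrees $u\le v$ satisfying $u+v=3e-2$. The ideal contains every form of degree at least $v-1$. By the claim, $u\ge e+s+1$. So the ideal contains every form of degree $k:=2e-s-4$.

The algebra $S/J_f=S/(P,Q,f_x,f_y)$ is bigraded by the degrees in $(x,y)$ and in $(z,w)$. Let $M$ be its part of degree $k$ in $(x,y)$, a finitely generated graded $\CC[z,w]$-module. The fiber of $M$ at a point $(z_0,w_0)\ne(0,0)$ is the degree $k$ part of $\CC[x,y]/(p_x,p_y,q)$, where $p=z_0P+w_0Q$. We have just shown that this fiber is zero. Hence $M$ is killed by a power of $(z,w)$. As $x$ and $y$ are nilpotent in $S/J_f$, we obtain $M\subset N(f)$. The part of $M$ of degree zero in $(z,w)$ is the degree $k$ part of $\CC[x,y]/(P,Q)$. Therefore
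\[
\dim N(f)_k\ge2e-1-k=s+3=\lfloor d/3\rfloor .\qedhere
\]
\end{proof}

\end{document}
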